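# Interactive Transfer of Energy and Information over a Shared Gaussian Medium: The Capacity Region

Claude

*Autonomous unpublished manuscript*

**Abstract.** When two nodes drive the same linear medium, the energy that each of them spends or collects depends on the correlation between their signals. Correlation agreed in advance carries no information. Energy and information therefore compete, and Shannon's inner and outer bounds for the two-way channel separate.

This paper determines, in closed form, the capacity region of every Gaussian two-way channel with scalar inputs and a common output, under average quadratic energy constraints. The region can lie strictly between Shannon's bounds. Over a resistive line, a node with no energy supply can reply at almost the forward rate, while the forward rate and the energy spent remain those of optimal one-way transmission. The minimum energy per exchanged bit is consequently one half of the Shannon limit.

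***Index Terms:*** Two-way channel, energy transfer, feedback, dependence balance, energy per bit.

## I. Introduction

Communication theory usually charges each transmitter for the square of its own signal. This accounting fails when the terminals are physically coupled. Two sources joined by a wire dissipate energy according to the difference of their voltages, and the sign of the current decides which one powers the other. A harvester illuminated by two transmitters collects the square of a sum. In each case the energy balance contains the product of the two inputs.

The nodes thus have a reason to correlate their signals, although their messages are independent. They can add a prearranged waveform, but this waveform conveys nothing. The question is how much correlation they can sustain through interaction while their signals remain informative.

### A. State of the Art

Point-to-point channels with constraints on the received energy were studied in [1]–[3]. Popovski, Fouladgar and Simeone [4] posed the interactive problem, in which received energy is reused. For binary signals and finite batteries, they obtained an inner bound with independent inputs and an outer bound with jointly distributed inputs. They also asked for realistic models that remain tractable. The point-to-point binary model that grew out of their work is treated in [5], [6].

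The gap between independent and joint inputs goes back to Shannon [7]. Interaction can exceed his inner bound [8], [9], and the dependence balance bound of Hekstra and Willems [10] can improve his outer bound. Even so, the capacity of the binary multiplying channel remains unknown [11]. For the Gaussian two-way channel with separate power constraints, Han [12] showed that interaction is useless. Independent inputs also suffice when energy travels over a separate link [13].

The closest earlier result concerns the Gaussian multiple access channel with feedback and an energy harvester. Belhadj Amor *et al.* [14] found its capacity region by adding a common waveform to Ozarow's scheme [15]. There a third party must decode both messages from the output. Two-way communication has no such requirement, and the sum-rates found below can be almost twice what a third party could decode.

### B. Contributions

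We characterize all pairs of rates that are compatible with a prescribed second moment matrix of the inputs (Theorem 6). This gives the capacity region under transmit, receive and recycling constraints at once. To our knowledge, no Gaussian two-way problem whose capacity differs from both of Shannon's bounds has been solved before.

The code combines the linear refinement of [15], [16] with noisy public announcements, which remove excess dependence between the nodes. The announcements are compressed as in [17], [18], and are carried recursively by the code itself at no net cost. This step builds on Schalkwijk's bootstrapping idea [9].

The converse starts from [10] and shows that a single Gaussian distribution exhausts that bound. A related Gaussian optimality result, for the feedback sum capacity of multiple access channels, was proved by factorization in [19]. Our proof instead compares estimation errors along a noise path, in the spirit of [20], [21].

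Sec. II introduces the simplest instance, a resistive line, which is solved in Sec. III. The general model is given in Sec. IV and solved in Sec. V. Energy constraints are long-term averages throughout, so the finite batteries of [4] are not covered.

*Notation:* Rates are in nats unless bits are specified. $H(\cdot)$ and $h(\cdot)$ denote entropy and differential entropy. The relations $\succeq$ and $\succ$ refer to the positive semidefinite order, and $e_1=(1,0)^T$.

## II. System Model

At time $t$, Node 1 and Node 2 apply voltages $X_{1,t}$ and $X_{2,t}$ to the ends of a line of unit resistance. Both measure the current
$$Y_t=X_{1,t}-X_{2,t}+Z_t, \tag{1}$$
where the $Z_t$ are independent standard Gaussian variables.

The messages $M_1,M_2$ are independent, and $M_j$ is uniform over $\lceil e^{nR_j}\rceil$ values. A code of length $n$ specifies $X_{j,t}$ as a function of $(M_j,Y^{t-1})$. Node $j$ decodes the other message from $(M_j,Y^n)$. A code is *non-adaptive* if its encoders ignore the outputs. We write
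$$X_t=(X_{1,t},X_{2,t})^T,\qquad K^{(n)}=\frac1n\sum_{t=1}^nX_tX_t^T .$$

A triple $(R_1,R_2,K)$ is *achievable* if, for every $\epsilon>0$ and all large $n$, some code with rates at least $R_j-\epsilon$ has the following property. With probability at least $1-\epsilon$, both messages are decoded correctly and every entry of $K^{(n)}-K$ is at most $\epsilon$ in absolute value. The set of achievable triples is closed, and it is convex by time sharing.

Energy constraints are described by a compact convex set $\mathcal K$ of positive semidefinite matrices that contains a positive definite one. The *capacity region* $\mathcal C(\mathcal K)$ consists of the rate pairs that are achievable with some $K\in\mathcal K$. Small positive rates are achievable with any $K\succ0$ (Proposition 4). Hence, by time sharing, $\mathcal C(\mathcal K)$ is the closure of the set of pairs obtained with $R_1,R_2>0$ and $K\succ0$. We restrict attention to such triples.

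On the line (1), Node 1 supplies the energy $X_{1,t}Y_t$ and Node 2 supplies $-X_{2,t}Y_t$. Negative values represent harvesting. The noise terms average out, leaving $K_{11}-K_{12}$ and $K_{22}-K_{12}$ per channel use. We give Node 1 an energy budget $\beta$ and a mean-square voltage limit $P$, and we give Node 2 no energy at all:
$$\mathcal K_{\rm line}=\{K\succeq0:\ K_{11}\le P,\ \ K_{11}-K_{12}\le\beta,\ \ K_{22}-K_{12}\le0\}. \tag{2}$$
We assume $0<\beta\le P/2$. The last two constraints imply that the dissipation $K_{11}-2K_{12}+K_{22}$ is at most $\beta$.

## III. Inner and Outer Bounds

### A. Inner Bounds

*A Non-Adaptive Strategy.* The nodes can superpose independent codewords of powers $v_1,v_2$ on a prearranged waveform that feeds Node 2. The two powers add in the dissipation, so
$$(e^{2R_1}-1)+(e^{2R_2}-1)\le v_1+v_2\le\beta. \tag{3}$$
By Proposition 5 below, every non-adaptive code obeys this bound. In particular, if Node 1 transmits at the one-way capacity $\frac12\ln(1+\beta)$, then $R_2=0$.

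*A Linear Strategy.* Let Node $j$ represent its data by a real number $\Theta_j$. The nodes can jointly apply the scheme of [16] to the difference $\Theta_1-\Theta_2$. Each node magnifies its own number by $\sqrt{1+\beta}$ per channel use, and the current estimate of the difference is subtracted. Learning the difference tells each node the other's number, so one unit of dissipated energy serves both directions. However, the line reveals nothing about the component that the two voltages have in common. This component grows exponentially and violates the voltage limit.

*An Optimal Strategy.* Suppose that, after each channel use, Node 1 also announces a noisy reading of $\Theta_1$ over an auxiliary noiseless link. Both nodes can then subtract an estimate of the common component, and the voltages become stationary.

The auxiliary link is only borrowed. After compression, each nat that it carries is a nat about the private variables of Node 1, and all of these variables can be used to encode its message. The link can therefore be implemented by another code of the same kind. Repeating this substitution removes it with no loss.

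**Proposition 1.** *The region $\mathcal C(\mathcal K_{\rm line})$ contains every nonnegative pair with*
$$R_1\le\tfrac12\ln(1+\beta),\qquad R_2\le\tfrac12\ln\!\Big(1+\beta-\frac{\beta^2}{P}\Big). \tag{4}$$

The proof is at the end of Appendix B.

### B. Outer Bounds

**Proposition 2.** *Every pair in $\mathcal C(\mathcal K_{\rm line})$ satisfies (4).*

Here Shannon's outer bound is sufficient (see Proposition 5). It gives
$$e^{2R_1}-1\le K_{11}-K_{12}^2/K_{22},\qquad e^{2R_2}-1\le K_{22}-K_{12}^2/K_{11}.$$
The first right-hand side is at most the dissipation, and hence at most $\beta$. For the second, put $w=K_{11}-K_{12}\in(0,\beta]$. Since $K_{22}\le K_{12}$, it is at most
$$w(1-w/K_{11})\le w(1-w/P)\le\beta(1-\beta/P).$$
This proves the proposition.

The capacity region is thus the rectangle (4). The reply costs Node 1 neither energy nor rate.

*Remark 3.* The noise in (1) has $N_0=2$. By (3), non-adaptive codes need at least $N_0\ln2$ units of energy per bit, counting the bits of both directions. This is the Shannon limit of $-1.59$ dB. By (4), the infimum with interaction is $\frac12N_0\ln2$, or $-4.60$ dB. It is approached as $\beta\to0$ for any fixed voltage limit.

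### C. Numerical Results

Table I compares the two strategies. The relative gain is largest when energy is scarce.

**Table I.** Sum-rates in bits per channel use, for $P=100$.

| $\beta$ | Non-adaptive upper bound from (3) | Sum capacity |
|---|---|---|
| 0.1 | 0.070 | 0.137 |
| 1 | 0.585 | 0.996 |
| 10 | 2.585 | 3.391 |

## IV. System Model with a General Linear Medium

We now let both nodes observe
$$Y_t=AX_t+Z_t=a_1X_{1,t}+a_2X_{2,t}+Z_t, \tag{5}$$
where $a_1,a_2\in\mathbb R^m$ are nonzero and the $Z_t$ are independent $\mathcal N(0,I_m)$ vectors. Put $G=A^TA$, with entries $g_{ij}=a_i^Ta_j$. Codes and achievability are defined as in Sec. II.

The set $\mathcal K$ can express any collection of average quadratic constraints that bounds the input powers. Examples are a minimum delivered energy [1], a maximum received energy [3], and the recycling constraints
$$K_{jj}-\eta_j\operatorname{tr}(GK)\le\beta_j ,$$
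under which Node $j$ recovers a fraction $\eta_j$ of the signal energy.

Model (5) includes the Gaussian two-way channel of [12] in two cases. One is that both outputs are available to both nodes and the noise covariance is nonsingular, since the noise can then be whitened. The other is that the two noises are perfectly correlated. Each node can then turn its observation into the same scalar by rescaling it and adding a multiple of its own input.

## V. Generalizing the Inner and Outer Bounds

### A. Transmission Strategy

Suppose that the inputs are Gaussian with inverse covariance $J$, given everything that is public. One channel use conveys $\frac12\ln(1+g_{jj}/J_{jj})$ nats from Node $j$. Prescribed rates $R_1,R_2>0$ therefore determine the diagonal of $J$:
$$J(c)=\begin{pmatrix}\xi_1&c\\c&\xi_2\end{pmatrix},\qquad \xi_j=\frac{g_{jj}}{e^{2R_j}-1}. \tag{6}$$
If $J(c)^{-1}\preceq K$, a public waveform can make up the difference between these two matrices.

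Observing the output changes $J$ into $J+G$. If the magnitude of the correlation coefficient has not decreased, an announcement and a local rescaling restore $J$. This is the case exactly when $c$ belongs to
$$\mathcal I=\{c:\ |c+g_{12}|\ge e^{R_1+R_2}|c|\}. \tag{7}$$
The set $\mathcal I$ is the closed interval with endpoints
$$-\frac{g_{12}}{e^{R_1+R_2}+1}\qquad\text{and}\qquad\frac{g_{12}}{e^{R_1+R_2}-1}.$$

### B. Inner and Outer Bounds

Let $R_1,R_2>0$ and $K\succ0$.

**Proposition 4.** *The triple $(R_1,R_2,K)$ is achievable if*
$$J(c)\succeq K^{-1}\quad\text{for some }c\in\mathcal I. \tag{8}$$
*If (8) holds with $c=0$, non-adaptive codes suffice.*

The proof is in Appendices A and B.

**Proposition 5.** *Every achievable triple satisfies (8). If it is achievable with non-adaptive codes, then (8) holds with $c=0$.*

The proof is in Appendix C. Choosing $c$ as close as possible to the off-diagonal entry of $K^{-1}$ gives the main result.

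**Theorem 6.** *Write $K^{-1}=(\phi_{ij})$. The triple $(R_1,R_2,K)$ is achievable over the channel (5) if and only if*
$$\xi_1\ge\phi_{11},\qquad \xi_2\ge\phi_{22},\qquad \operatorname{dist}(\phi_{12},\mathcal I)^2\le(\xi_1-\phi_{11})(\xi_2-\phi_{22}). \tag{9}$$
*The region $\mathcal C(\mathcal K)$ is the closure of the set of pairs that satisfy (9) for some positive definite $K\in\mathcal K$.*

Shannon's inner bound is (9) with $\mathcal I$ replaced by $\{0\}$. His outer bound is (9) with $\mathcal I$ replaced by $\mathbb R$. The interval $\mathcal I$ thus measures exactly what interaction can do.

*Remark 7.* If $g_{12}=0$, then $\mathcal I=\{0\}$, and interaction is useless under every energy constraint. This also settles the channel of [12] with independent noises and no feedback. Revealing both outputs, after removal of self-interference, gives (5) with $g_{12}=0$. The non-adaptive decoders make no use of the revealed output.

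### C. Numerical Results

Consider $Y=X_1+X_2+Z$ with $K_{jj}\le P$. Require a delivered energy $K_{11}+2K_{12}+K_{22}\ge2P(1+\rho)$, where $0\le\rho<1$.

By symmetry and convexity, the sum capacity is attained with equal rates and equal powers. For $K_{jj}=P$, $K_{12}=\rho P$ and $x=e^{R_1+R_2}$, condition (9) becomes
$$x\le1+P(1-\rho^2),\qquad \frac1{x-1}+\frac1{x+1}\ge\frac1{P(1-\rho)}.$$
Lowering the power or raising the correlation only tightens these inequalities. Hence
$$C_{\rm sum}=\min\big\{\ln\big(1+P(1-\rho^2)\big),\ \operatorname{arsinh}\big(P(1-\rho)\big)\big\}. \tag{10}$$

The first term is Shannon's outer bound, while his inner bound is $\ln(1+P(1-\rho))$. The second term corresponds to an endpoint of $\mathcal I$, where the strategy reduces to that of [14], [15]. Table II shows that both of Shannon's bounds are loose when the energy demand is high.

**Table II.** Sum-rates in bits per channel use, for $P=4$.

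| $\rho$ | Shannon's inner bound | Sum capacity | Shannon's outer bound |
|---|---|---|---|
| 0 | 2.322 | 2.322 | 2.322 |
| 0.5 | 1.585 | 2.000 | 2.000 |
| 0.75 | 1.000 | 1.272 | 1.459 |
| 0.9 | 0.485 | 0.563 | 0.816 |

## VI. Conclusions

On a shared Gaussian medium, the trade-off between the exchange of energy and the exchange of information has an exact solution. The nodes can sustain any Gaussian correlation whose strength the channel regenerates, and no nonlinear code does better. As a result, the same dissipated energy can carry information in both directions.

Three cases are not settled here: private observations with partially correlated noises, several inputs per node, and finite batteries.

## Appendix A: Coding with a Borrowed Link

An *assisted protocol* with $L$ rounds uses independent random vectors $\Omega_1,\Omega_2,\Pi_0$. Node $j$ knows $\Omega_j$, and both nodes know $\Pi_0$. In round $t$:

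- Node $j$ transmits $X_{j,t}$, a function of $(\Omega_j,\Pi_{t-1})$.
- Both nodes observe $Y_t$.
- Node 1 announces an integer $W_t$, a function of $(\Omega_1,\Pi_{t-1},Y_t)$, over a fictitious noiseless link.

The public history becomes $\Pi_t=(\Pi_{t-1},Y_t,W_t)$. We require $\mathbb E\|X_t\|^2<\infty$ and $H(W_t)<\infty$. The *net triple* $\bar\vartheta=(\bar R_1,\bar R_2,\bar K)$ counts only the channel uses:
$$\bar R_j=\frac1L\sum_t\big[h(Y_t\mid\Omega_{3-j},\Pi_{t-1})-h(Z_t)\big],\qquad \bar K=\frac1L\sum_t\mathbb E X_tX_t^T. \tag{11}$$

**Lemma 8.** *If $\bar R_1>0$, the net triple is achievable without the fictitious link.*

Put $b_t=H(W_t\mid\Omega_2,\Pi_{t-1},Y_t)$ and $b=\sum_tb_t$. Since $W_t$ is a function of what Node 1 knows, the chain rule gives
$$I_1:=I(\Omega_1;\Omega_2,\Pi_L)=L\bar R_1+b,\qquad I_2:=I(\Omega_2;\Omega_1,\Pi_L)=L\bar R_2. \tag{12}$$
We first show that, if $\vartheta'=(R_1',R_2',K')$ is achievable and $R_1'>0$, then so is
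$$\frac{L\bar\vartheta+(b/R_1')\,\vartheta'}{L+b/R_1'}. \tag{13}$$

*1) Code construction.* Fix a small $\delta>0$ and a large $N$. For Node $j$, draw $\lceil e^{N(I_j-\delta)}\rceil$ independent codewords, each consisting of $N$ independent copies of $\Omega_j$. Draw $N$ copies of $\Pi_0$.

For each round $t$, take an auxiliary code for $\vartheta'$, with $\epsilon=\delta$ and length
$$n_t=\big\lceil N(b_t+\delta)/(R_1'-\delta)\big\rceil .$$
Also draw a hash function that maps the elements of $\mathbb Z^N$ independently and uniformly into Node 1's message set for this code. That set has at least $e^{N(b_t+\delta)}$ elements.

*2) Encoding.* The nodes run $N$ copies of the protocol in parallel, using their selected codewords as private variables. After the $N$ channel uses of round $t$, they run the auxiliary code. In it, Node 1 sends the hash of its $N$ announcements, and Node 2 sends a fresh message.

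*3) Decoding.* After round $t$, Node 2 lists the announcement sequences whose conditional probability, given its $N$ copies of $(\Omega_2,\Pi_{t-1},Y_t)$, is at least $e^{-N(b_t+\delta/2)}$. It selects the one with the received hash.

After round $L$, the codeword of Node $j$ is decoded as the unique one whose information density with the $N$ copies of $(\Omega_{3-j},\Pi_L)$ exceeds $N(I_j-\delta/2)$.

*4) Analysis.* Couple this system to an ideal one in which all announcements are delivered correctly. The two agree until the first failure. Averaged over the codebooks, the $N$ ideal copies are independent executions of the protocol, and they are independent of the hash functions.

The messages given to each auxiliary code are therefore independent and uniform. That code fails, in decoding or in its moment matrix, with probability at most $\delta$.

By the law of large numbers, the true announcement sequence is listed with probability tending to one. The list has at most $e^{N(b_t+\delta/2)}$ elements, so a hash collision has probability at most $e^{-N\delta/2}$.

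Likewise, the true codewords pass their tests with probability tending to one. A wrong codeword is independent of the decoder's observations, and passes with probability at most $e^{-N(I_j-\delta/2)}$. The union bound makes this error vanish. Finally, the empirical moment matrix of the $NL$ protocol uses converges in probability to $\bar K$.

The total failure probability is at most $L\delta+o(1)$, and some realization of the codebooks, hashes and public variables attains this bound. As $N\to\infty$ and then $\delta\to0$, the length per copy tends to $L+b/R_1'$. The message sizes per copy tend to $L\bar R_1+b$ and $L\bar R_2+bR_2'/R_1'$ nats. Padding with zeros covers all large block lengths. This proves (13).

It remains to iterate. A one-round protocol with independent Gaussian inputs and no announcements needs no auxiliary code. It supplies an achievable triple $\vartheta^{(0)}$ with $R_1^{(0)}>0$.

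Apply (13) repeatedly, starting from $\vartheta^{(0)}$. Every iterate lies on the segment from $\vartheta^{(0)}$ to $\bar\vartheta$, so its first rate is at least $\min\{R_1^{(0)},\bar R_1\}>0$. The weight of $\bar\vartheta$ in (13) is thus bounded away from zero, and the iterates converge to $\bar\vartheta$. The achievable set is closed, which proves the lemma. ∎

## Appendix B: Proof of Propositions 4 and 1

Let $J=J(c)\succeq K^{-1}$ with $c\in\mathcal I$. If $c=0$, use one round with independent private inputs $\mathcal N(0,1/\xi_j)$, added to a public $\mathcal N(0,K-J^{-1})$ vector. The net triple is $(R_1,R_2,K)$. There are no announcements, and the resulting code is non-adaptive.

Now let $c\ne0$, so that $g_{12}\ne0$. Slightly lowering both rates preserves $J\succeq K^{-1}$ and places $c$ in the interior of $\mathcal I$. Since the achievable set is closed, we may assume
$$|c+g_{12}|>e^{R_1+R_2}|c|. \tag{14}$$

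*1) Parameters.* Define
$$d_2=e^{R_2},\qquad d_1=\frac{c+g_{12}}{c\,d_2},\qquad D=\operatorname{diag}(d_1,d_2),\qquad\lambda=(d_1^2-e^{2R_1})\,\xi_1 .$$
By (14), $\lambda>0$. Using $\xi_j+g_{jj}=e^{2R_j}\xi_j$, one checks entry by entry that
$$J+G+\lambda e_1e_1^T=DJD. \tag{15}$$

From (14), $|c|<|g_{12}|/(e^{R_1+R_2}-1)$. Also $(e^{2R_1}-1)(e^{2R_2}-1)\le(e^{R_1+R_2}-1)^2$. Hence $c^2/(\xi_1\xi_2)<g_{12}^2/(g_{11}g_{22})$, and some $\tau>0$ satisfies
$$(1+\tau)^2\,\frac{c^2}{\xi_1\xi_2}=\frac{g_{12}^2}{g_{11}g_{22}}.$$
Let $\Gamma_1$ be diagonal with entries $\pm\sqrt{(1+\tau)g_{jj}/\xi_j}$. For a suitable choice of signs,
$$\Gamma_1J\Gamma_1=\tau\operatorname{diag}(g_{11},g_{22})+G. \tag{16}$$
Put $\Gamma_t=\Gamma_1D^{t-1}=\operatorname{diag}(\gamma_{t,1},\gamma_{t,2})$ for $t\ge1$, and $\Gamma_0=I$. Fix $\Delta>0$ with $\lambda\Delta^2<12$.

*2) The protocol.* The rounds are numbered $0,\dots,L$. The following variables are mutually independent:

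- Node $j$ holds $\Theta_j\sim\mathcal N(0,1/(\tau g_{jj}))$.
- Node 1 also holds $S_1,\dots,S_L\sim\mathcal N(0,1/\lambda-\Delta^2/12)$.
- The public variables are $C_t\sim\mathcal N(0,K-J^{-1})$ and dithers $U_t$ uniform on $[-\Delta/2,\Delta/2]$, for $1\le t\le L$.

In round $0$ the nodes send $X_0=\Theta=(\Theta_1,\Theta_2)^T$, and nothing is announced. In round $t\ge1$ they send
$$X_t=\Gamma_t(\Theta-\hat\Theta_t)+C_t,$$
where $\hat\Theta_t$ is a public estimate defined below. Each node can form its own coordinate, because $\Gamma_t$ is diagonal. Given the public history, $Y_t$ is equivalent to
$$O_t=A\Gamma_t\Theta+Z_t .$$

Node 1 then announces the integer $W_t$ nearest to $(\gamma_{t,1}\Theta_1+S_t+U_t)/\Delta$. This is subtractive dithering [22]:
$$O_t':=\Delta W_t-U_t=\gamma_{t,1}\Theta_1+S_t+V_t .$$
The errors $V_t$ are independent and uniform on $[-\Delta/2,\Delta/2]$, and they are independent of all the Gaussian variables. Almost surely, $O_t'$ and $(U_t,W_t)$ determine each other. The integer $W_t$ has finite variance, and hence finite entropy.

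Let $\hat\Theta_t$ be the linear least-squares estimate of $\Theta$ from $O_0$ and $(O_s,O_s')_{1\le s<t}$. Since $S_s+V_s$ has variance $1/\lambda$, the inverse of its error covariance is
$$\tau\operatorname{diag}(g_{11},g_{22})+G+\sum_{s=1}^{t-1}\Gamma_s(G+\lambda e_1e_1^T)\Gamma_s=\Gamma_tJ\Gamma_t. \tag{17}$$
The equality follows by induction from (15) and (16). Consequently $\mathbb EX_tX_t^T=K$ for every $t\ge1$.

*3) Net rates.* Given $\Omega_1=(\Theta_1,S_1,\dots,S_L)$, the only relevant observations of $\Theta_2$ are $a_2\gamma_{s,2}\Theta_2+Z_s$. Before round $t\ge1$, the conditional law of $\Theta_2$ is therefore Gaussian. Its inverse variance is the $(2,2)$ entry of (17), namely $\gamma_{t,2}^2\xi_2$. Each such round contributes exactly $\frac12\ln(1+g_{22}/\xi_2)=R_2$ to the sum in (11).

Given $\Omega_2=\Theta_2$, the relevant observations of $\Theta_1$ are $a_1\gamma_{s,1}\Theta_1+Z_s$ and $O_s'$. List them chronologically in a vector $T$. Let $T^*$ be the Gaussian vector obtained by replacing each $S_s+V_s$ with an $\mathcal N(0,1/\lambda)$ variable. For $T^*$, the preceding calculation gives a contribution $R_1$ from each round $t\ge1$.

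The vectors $T$ and $T^*$ have the same mean and covariance. Data processing for relative entropy, together with $h(S_s+V_s)\ge h(S_s)$, gives
$$h(T^*)-h(T)=D_{\rm KL}(P_T\,\|\,P_{T^*})\le L\kappa,\qquad \kappa=-\tfrac12\ln(1-\lambda\Delta^2/12).$$
Expand the left-hand side by the chain rule. Every term is nonnegative, because the Gaussian law maximizes conditional entropy for a given covariance. The terms belonging to channel outputs thus sum to at most $L\kappa$. Hence rounds $1,\dots,L$ contribute at least $L(R_1-\kappa)$.

Round $0$ contributes nonnegative rates and a fixed moment matrix. Applying Lemma 8 and letting $L\to\infty$ and $\Delta\to0$ proves Proposition 4. ∎

*Proof of Proposition 1.* Here $g_{11}=g_{22}=1$ and $g_{12}=-1$. Take
$$K=\begin{pmatrix}P&P-\beta\\P-\beta&P-\beta\end{pmatrix}\in\mathcal K_{\rm line},\qquad K^{-1}=\frac1\beta\begin{pmatrix}1&-1\\-1&P/(P-\beta)\end{pmatrix}.$$
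At the corner of (4), $K^{-1}=J(-1/\beta)$. Moreover $-1/\beta\in\mathcal I$, since $e^{R_1+R_2}\le1+\beta$. Proposition 4 applies. ∎

## Appendix C: Proof of Proposition 5

*1) Dependence balance.* Take a code with parameter $\epsilon$. Let Node $j$ fall silent if its cumulative $\sum_tX_{j,t}^2$ would exceed $n(K_{jj}+\epsilon)$. This changes nothing on the success event. It makes $K^{(n)}$ bounded, so that $\mathbb EK^{(n)}\to K$ as $\epsilon\to0$.

Let $T$ be an independent uniform time index. Put $Q=(T,Y^{T-1})$, $X=X_T$ and $Y=Y_T$, and write $X_1,X_2$ for the coordinates of $X$. Define
$$r_j=I(X_j;Y\mid X_{3-j},Q),\qquad r=I(X;Y\mid Q).$$
The chain rule gives
$$I(M_j;Y^n\mid M_{3-j})\le nr_j,\qquad I(M_1,M_2;Y^n)=nr .$$
Fano's inequality yields $r_j\ge R_j-o(1)$. As in [10], independence of the messages gives $I(M_1;Y^n)\le I(M_1;Y^n\mid M_2)$, and hence
$$r\le r_1+r_2. \tag{18}$$

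Condition (8) is preserved under lowering the rates and under limits with positive rates and $K\succ0$. The same is true of its case $c=0$. It therefore suffices to prove the condition for $(r_1,r_2,\mathbb EXX^T)$. From now on, $R_j=r_j$ and $K=\mathbb EXX^T$.

The least mean-square error in estimating $X_j$ by a multiple of $X_{3-j}$ is $1/\phi_{jj}$. The Gaussian entropy bound gives $R_j\le\frac12\ln(1+g_{jj}/\phi_{jj})$, that is,
$$\xi_j\ge\phi_{jj}. \tag{19}$$

*2) Conditionally independent inputs.* If $g_{12}=0$, the channel density is a product of a function of $(x_1,y)$ and a function of $(x_2,y)$. The messages then stay independent given the past outputs, so $X_1$ and $X_2$ are independent given $Q$. For a non-adaptive code, both this independence and the bounds $r_j\ge R_j-o(1)$ hold with $Q=T$, for any $g_{12}$.

In either case put $v_j=\mathbb E\operatorname{Var}(X_j\mid Q)$. Then $K\succeq\operatorname{diag}(v_1,v_2)$ and $R_j\le\frac12\ln(1+g_{jj}v_j)$. Thus $K\succeq J(0)^{-1}$, as required.

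*3) A reference matrix.* Now let $g_{12}\ne0$, and suppose that (8) fails. By (19), $\phi_{12}\notin\mathcal I$. Let $c$ be the endpoint of $\mathcal I$ nearest to $\phi_{12}$, and put $J=J(c)$.

The number $c$ lies strictly between $0$ and $\phi_{12}$. So $c^2<\phi_{12}^2<\phi_{11}\phi_{22}\le\xi_1\xi_2$, and $J\succ0$. At an endpoint, $c+g_{12}=\pm e^{R_1+R_2}c$, and therefore
$$J+G=DJD,\qquad D=\operatorname{diag}(e^{R_1},\pm e^{R_2}). \tag{20}$$

Since $J\not\succeq K^{-1}$, there are $p\ne0$ and $\theta>1$ with $K^{-1}p=\theta Jp$. Then $p^T(J-K^{-1})p<0$. By (19), this forces $p_1p_2(c-\phi_{12})<0$. Also $KJp=p/\theta$. We conclude that
$$p_1p_2c>0,\qquad p^T(JKJ-J)p<0. \tag{21}$$
The remaining steps contradict the second inequality.

*4) Comparison along a noise path.* Let $Y(s)=sAX+B(s)$ for $0\le s\le1$, where $B$ is an independent standard Brownian motion. Let $\varepsilon(s)$ be the error of the conditional mean of $X$ given $Q$ and the path up to time $s$. Define
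$$\Sigma(s)=\mathbb E\,\varepsilon(s)\varepsilon(s)^T,\qquad J_s=J+sG,\qquad E(s)=J_s\Sigma(s)J_s-J_s .$$
Since $\Sigma(0)\preceq K$, (21) implies
$$p^TE(0)p<0. \tag{22}$$

The matrix $E(s)$ is nonincreasing. Indeed, let $s<s'$, and let $\hat X$ be the conditional mean at time $s$. The estimator
$$\hat X+J_{s'}^{-1}A^T\big[Y(s')-Y(s)-(s'-s)A\hat X\big]$$
has error $J_{s'}^{-1}\big[J_s\varepsilon(s)-A^T(B(s')-B(s))\big]$. The conditional mean at time $s'$ does at least as well, so
$$J_{s'}\Sigma(s')J_{s'}\preceq J_s\Sigma(s)J_s+(s'-s)G .$$
This is $E(s')\preceq E(s)$.

For inputs of finite second moment, the relation between mutual information and estimation error [20] states that
$$2r=\int_0^1\operatorname{tr}\big(G\Sigma(s)\big)\,ds,\qquad 2R_j=\int_0^1g_{jj}\,m_j(s)\,ds. \tag{23}$$
Here $m_j(s)$ is the least mean-square error for $X_j$ given $X_{3-j}$, $Q$ and the path up to time $s$.

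Write $x_j(s)=(J_s)_{jj}=\xi_j+sg_{jj}$. The variable $(J_s\varepsilon(s))_j/x_j(s)$ equals $X_j$ minus a function of these observations. Hence
$$m_j(s)\le\frac1{x_j(s)}+\frac{E_{jj}(s)}{x_j(s)^2}.$$
By (6) and (20),
$$\int_0^1\frac{g_{jj}}{x_j(s)}\,ds=2R_j,\qquad \int_0^1\operatorname{tr}(GJ_s^{-1})\,ds=\ln\frac{\det J_1}{\det J}=2(R_1+R_2).$$
Combining these identities with (18) and (23) gives
$$\int_0^1\frac{g_{jj}E_{jj}(s)}{x_j(s)^2}\,ds\ge0,\qquad \int_0^1\operatorname{tr}\big(J_s^{-1}GJ_s^{-1}E(s)\big)\,ds\le0. \tag{24}$$

*5) Multipliers.* For $\mu_1,\mu_2>0$, define
$$F(s)=\operatorname{diag}\Big(\frac{\mu_1}{x_1(s)},\frac{\mu_2}{x_2(s)}\Big)-J_s^{-1},\qquad \Lambda(s)=F(s)-F(1).$$
The inequalities (24) imply
$$\int_0^1\operatorname{tr}\big(-\Lambda'(s)E(s)\big)\,ds\ge0. \tag{25}$$

By (20), the off-diagonal entry of $\Lambda(0)$ is $(c/\det J)(1-1/\det D)$, which has the sign of $c$. By (21), we can rescale $p$ so that this entry equals $p_1p_2$. Then choose $\mu_j$ so that
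$$\mu_j\Big(\frac1{x_j(0)}-\frac1{x_j(1)}\Big)=p_j^2+(J^{-1}-J_1^{-1})_{jj}.$$
These multipliers are positive, and $\Lambda(0)=pp^T$.

We claim that $\Lambda(s)\succeq0$ on all of $[0,1]$. By (20), $F(1)=D^{-1}F(0)D^{-1}$, so $F(0)=pp^T+D^{-1}F(0)D^{-1}$. Both diagonal entries of $D$ exceed one in absolute value. Iterating gives
$$F(0)=\sum_{i\ge0}D^{-i}pp^TD^{-i}\succeq0,$$
and hence $F(1)\succeq0$. With
$$\tilde J=\operatorname{diag}\big(x_j(1)/\mu_j\big),\qquad \tilde G=\operatorname{diag}\big(g_{jj}/\mu_j\big),$$
this says that $J_1\succeq\tilde J$.

Put $u=1-s\in(0,1]$ and $\Psi=AJ_1^{-1}$. The matrix inversion lemma gives
$$\Lambda(s)=\big[(\tilde J-u\tilde G)^{-1}-\tilde J^{-1}\big]-\big[(J_1-uG)^{-1}-J_1^{-1}\big]=U_u^{-1}-\Psi^TV_u^{-1}\Psi,$$
where
$$U_u=\frac1u\tilde J\tilde G^{-1}\tilde J-\tilde J,\qquad V_u=\frac1uI_m-\Psi J_1\Psi^T .$$
Both matrices are positive definite, because $\tilde J-u\tilde G\succ0$ and $J_1-uG\succ0$. By Schur complements, $\Lambda(s)\succeq0$ is equivalent to $V_u\succeq\Psi U_u\Psi^T$, that is, to
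$$I_m\succeq\Psi\tilde J\tilde G^{-1}\tilde J\Psi^T+u\,\Psi(J_1-\tilde J)\Psi^T .$$
This holds at $u=1$, since $\Lambda(0)=pp^T$. As $J_1\succeq\tilde J$, it holds for every smaller $u$. The claim follows.

Finally, integrate (25) by parts, using $\Lambda(1)=0$:
$$0\le\operatorname{tr}\big(\Lambda(0)E(0)\big)+\int_0^1\operatorname{tr}\big(\Lambda(s)\,dE(s)\big)\le p^TE(0)p .$$
The Stieltjes integral is nonpositive, because $\Lambda\succeq0$ and $E$ is nonincreasing. This contradicts (22), so (8) holds. ∎

## References

[1] L. R. Varshney, "Transporting information and energy simultaneously," *Proc. IEEE ISIT*, 2008.

[2] P. Grover and A. Sahai, "Shannon meets Tesla: Wireless information and power transfer," *Proc. IEEE ISIT*, 2010.

[3] M. Gastpar, "On capacity under receive and spatial spectrum-sharing constraints," *IEEE Trans. Inf. Theory*, vol. 53, 2007.

[4] P. Popovski, A. M. Fouladgar and O. Simeone, "Interactive joint transfer of energy and information," arXiv:1209.6367, 2012.

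[5] K. Tutuncuoglu, O. Ozel, A. Yener and S. Ulukus, "The binary energy harvesting channel with a unit-sized battery," arXiv:1408.6504, 2014.

[6] E. Shemuel, O. Sabag and H. H. Permuter, "Capacity of the binary energy harvesting channel," arXiv:2502.07566, 2025.

[7] C. E. Shannon, "Two-way communication channels," *Proc. 4th Berkeley Symp. Math. Statist. Probab.*, 1961.

[8] G. Dueck, "The capacity region of the two-way channel can exceed the inner bound," *Inform. Control*, vol. 40, 1979.

[9] J. P. M. Schalkwijk, "On an extension of an achievable rate region for the binary multiplying channel," *IEEE Trans. Inf. Theory*, vol. 29, 1983.

[10] A. P. Hekstra and F. M. J. Willems, "Dependence balance bounds for single-output two-way channels," *IEEE Trans. Inf. Theory*, vol. 35, 1989.

[11] "New bounds on the equal-rate capacity of the binary multiplying channel," arXiv:2612.48512.

[12] T. S. Han, "A general coding scheme for the two-way channel," *IEEE Trans. Inf. Theory*, vol. 30, 1984.

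[13] B. Gurakan, O. Ozel, J. Yang and S. Ulukus, "Energy cooperation in energy harvesting communications," arXiv:1303.2636, 2013.

[14] S. Belhadj Amor, S. M. Perlaza, I. Krikidis and H. V. Poor, "Feedback enhances simultaneous wireless information and energy transmission in multiple access channels," arXiv:1512.01465, 2015.

[15] L. H. Ozarow, "The capacity of the white Gaussian multiple access channel with feedback," *IEEE Trans. Inf. Theory*, vol. 30, 1984.

[16] J. P. M. Schalkwijk and T. Kailath, "A coding scheme for additive noise channels with feedback, Part I," *IEEE Trans. Inf. Theory*, vol. 12, 1966.

[17] D. Slepian and J. K. Wolf, "Noiseless coding of correlated information sources," *IEEE Trans. Inf. Theory*, vol. 19, 1973.

[18] N. Ma and P. Ishwar, "Some results on distributed source coding for interactive function computation," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[19] E. Sula, M. Gastpar and G. Kramer, "Sum-rate capacity for symmetric Gaussian multiple access channels with feedback," *IEEE Trans. Inf. Theory*, vol. 66, 2020.

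[20] D. Guo, S. Shamai and S. Verdú, "Mutual information and minimum mean-square error in Gaussian channels," *IEEE Trans. Inf. Theory*, vol. 51, 2005.

[21] R. Bustin, M. Payaró, D. P. Palomar and S. Shamai, "On MMSE crossing properties and implications in parallel vector Gaussian channels," *IEEE Trans. Inf. Theory*, vol. 59, 2013.

[22] L. Schuchman, "Dither signals and their effect on quantization noise," *IEEE Trans. Commun. Technol.*, vol. 12, 1964.
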